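# Optimal bounds on electronic polarization at surfaces and in thin films of molecular solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** The polarization energies $P=P_++P_-$ of a free-standing monolayer (F), a monolayer on a metal (ML), the surface of a thick film (S) and the bulk (B) are shown to obey inequalities that include all local fields and do not require the molecular packing. With $\kappa$ a bound on the dielectric response,

$$P^{\rm ML}-P^{\rm S}\ge\frac{2\,(P^{\rm S}-P^{\rm F})}{\kappa-1},\qquad \frac1\kappa\le\frac{P^{\rm B}-P^{\rm S}}{P^{\rm S}-P^{\rm F}}\le\kappa .$$

The constants are optimal. The first result extends to every layer of a film of any thickness, and the second to amorphous solids. For flat layers, $P^{\rm ML}\ge P^{\rm B}$ when $\kappa\le3$, and with mirror stacking the surface gap is at most the harmonic mean of the bulk and free-standing gaps.

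## I. Transport Gap

A charge in a molecular solid is stabilized by the polarization of the surrounding molecules. The transport gap is $E=I(g)-A(g)-P$, where $I(g)$ and $A(g)$ are the gas-phase ionization potential and electron affinity. A nearby metal raises $P$ and a free surface lowers it. Photoemission, injection and bulk transport therefore involve different gaps.

Tsiper, Soos, Gao and Kahn [1] quantified this for perylenetetracarboxylic acid dianhydride (PTCDA). Their self-consistent calculation gave $P^{\rm F}=0.64$, $P^{\rm S}=1.41$, $P^{\rm B}=1.82$ and $P^{\rm ML}=1.93$ eV, and $P^{\rm M}=2.21$ eV for the layer of a thick film next to the metal. The difference $P^{\rm ML}-P^{\rm S}\approx0.5$ eV matched their spectra.

The calculation needs the complete film structure, and the spectra do not reach the bulk gap. Nor do the numbers show which features are general. One example is the near equality of $P^{\rm ML}$ and $P^{\rm B}$, which recurs in pentacene [2].

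I derive here relations among these energies that hold for whole classes of materials. They involve no expansion in thickness or polarizability, so they apply down to a single layer.

## II. Molecular Response

Later theory has followed two routes. Charge-redistribution [2,3] and fragment $GW$ calculations [4,5] keep the microscopic fields and treat one structure at a time. Dielectric-slab models [6,7] give closed formulas by making the medium laterally uniform. Surface and metal contributions have also been assumed to add [8]. I know of no earlier microscopic inequalities of the kind given below. Their aim is that of the Bergman–Milton bounds for composites [9].

I use the zero-overlap, linear-response model of Refs. [1,10]. Let $x$ collect the induced atomic charges and dipoles. Their energy is $\frac12x\cdot Kx+x\cdot g$, where $K$ contains the inverse molecular polarizabilities and the intermolecular Coulomb interactions, and $g$ is the coupling to the ion's excess charge. Stability means $K>0$.

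Treat the cation and anion problems as a direct sum, with each source multiplied by $1/\sqrt2$. Then

$$P=g\cdot K^{-1}g. \tag{1}$$

Averages over ion positions or over disorder are handled by the same device. For an infinite system, complete the finitely supported $x$ in the norm $x\cdot Kx$. Equation (1) is then the increasing limit of its finite-cluster values.

Equation (1) is the induction energy. The first-order interaction with permanent multipoles is omitted. It cancels in $P_++P_-$ when the two ions have opposite excess charges and the response of the neutral molecule.

Consider charges on opposite sides of a plane, whose bare potentials on that plane are $u$ and $v$. A unit charge at distance $z$ gives $\hat u=(2\pi/q)e^{-qz}$, so their interaction is

$$\langle u,v\rangle=\int\frac{d^2q}{(2\pi)^2}\,\frac{q}{2\pi}\,\hat u^*\hat v. \tag{2}$$

For a body on one side of the plane, let $T$ map $x$ to its potential on the plane. An applied potential $u$ induces the potential $-Ru$, where

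$$R=TK^{-1}T^*\ge0. \tag{3}$$

This reflection operator mixes all lateral wave vectors and contains all local fields. Such operators are standard in Casimir theory [11]. An ideal metal carries arbitrary surface charge at only its Coulomb cost, so it has $R=1$. For a molecular solid I assume

$$R\le\beta=\frac{\kappa-1}{\kappa+1}<1,\qquad\text{and write}\quad k=\frac{\beta}{1-\beta}=\frac{\kappa-1}{2}. \tag{4}$$

A uniaxial continuum has $R=\beta$ with $\kappa=\sqrt{\epsilon_\parallel\epsilon_z}$. Since $R$ increases with polarizability, any medium of smaller local permittivity obeys the same bound. For a molecular crystal, the best $\kappa$ is at least the macroscopic value. It equals that value when the longest wavelengths are reflected most strongly.

Some results need a more specific model. Give the charges finite extent and write $K=K_{\rm int}+V$, where $V$ is the full Coulomb matrix including self-terms. Assume $K_{\rm int}>0$, as in the random-phase approximation. The screened self-energy of the unrelaxed excess charge $\rho$ is

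$$U=\min_x\{(\rho+x)\cdot V(\rho+x)+x\cdot K_{\rm int}x\}
=\max_\phi\Big\{2\!\int\!\rho\phi-\frac1{4\pi}\!\int\!|\nabla\phi|^2-\chi[\phi]\Big\}, \tag{5}$$

where $\chi[\phi]=\phi\cdot K_{\rm int}^{-1}\phi\ge0$. The second form follows by writing the Coulomb energy as a maximum over $\phi$ and minimizing over $x$.

If $U_g$ is the value for the isolated molecule, then $P=U_g-U$ and $E=E_0+U$, with $E_0=I(g)-A(g)-U_g$. I assume $E_0\ge0$, so that even perfect screening does not make the gap negative.

Call the ion's layer *flat* if $\rho$ lies in its midplane, the layer is symmetric about that plane, and each polarizable unit lies in the plane or on one side of it. Charge flow within the plane is arbitrary. Normal polarizability is represented by mirror-image pairs of units.

## III. Results

### Metal and thick film

Let a film containing the ion lie above a plane and have reflection operator $r\le\beta_0<1$. Its thickness and structure, and the position of the ion, are arbitrary. Denote its polarization energy by $P_{\rm vac}$, $P_{\rm met}$ or $P_{\rm sub}$ when the space below holds vacuum, metal, or a substrate with $\beta_-\le R\le\beta$.

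**Theorem 1.** *The following bounds hold, and both can be attained:*

$$\frac{2}{\kappa+1}\le\frac{P_{\rm met}-P_{\rm sub}}{P_{\rm met}-P_{\rm vac}}\le\frac{1-\beta_-}{1-\beta_-\beta_0}. \tag{6}$$

*Proof.* Let $f$ be the self-consistent potential on the plane when there is vacuum below. Eliminating the film's variables leaves the substrate variables $y$ with energy $\frac12y\cdot(K-T^*rT)y+\langle Ty,f\rangle$. Hence

$$P_{\rm sub}-P_{\rm vac}=\langle f,T(K-T^*rT)^{-1}T^*f\rangle=\langle f,R(1-rR)^{-1}f\rangle. \tag{7}$$

Put $\Lambda=(1-r)^{-1}$, $\Gamma=R(1-R)^{-1}$ and $s=\Lambda f$. Setting $R=1$ in Eq. (7) gives $P_{\rm met}-P_{\rm vac}=\langle s,\Lambda^{-1}s\rangle$. Since $R(1-rR)^{-1}=\Gamma(\Lambda+\Gamma)^{-1}\Lambda$, subtraction gives

$$P_{\rm met}-P_{\rm sub}=\langle s,(\Lambda+\Gamma)^{-1}s\rangle. \tag{8}$$

Now $1\le\Lambda\le(1-\beta_0)^{-1}$, so

$$\frac{\beta_-(1-\beta_0)}{1-\beta_-}\,\Lambda\le\Gamma\le k\Lambda .$$

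Inversion reverses operator order, and Eq. (6) follows. The lower bound is attained for $r=0$, $R=\beta$, which describes a charge above a continuum. The upper bound is attained for $r=\beta_0$, $R=\beta_-$, a charge in one continuum facing another. ∎

The charge induced on the metal has bare potential $-s$ on the plane, and $(\Lambda+\Gamma)^{-1}$ is the screened interaction there. For a monolayer, Eq. (8) thus says that *$P^{\rm ML}-P^{\rm S}$ is the self-energy that the metal's induced charge would have inside the thick film.* If $\beta_0\le\beta$, then $1\le\Lambda+\Gamma\le\kappa$, and

$$\langle s,s\rangle/\kappa\le P^{\rm ML}-P^{\rm S}\le\langle s,s\rangle. \tag{9}$$

Given $\kappa$, a single monolayer calculation therefore brackets the difference studied in Ref. [1].

Applying the lower bound (6) to a monolayer, and to a thick film with the ion in its lowest layer, gives

$$P^{\rm ML}-P^{\rm S}\ge\frac{2(P^{\rm S}-P^{\rm F})}{\kappa-1},\qquad P^{\rm M}-P^{\rm B}\ge\frac{2(P^{\rm B}-P^{\rm S})}{\kappa-1}. \tag{10}$$

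### Surface and bulk

Divide the solid into a core containing the ion and two other sets of molecules. Let $\Delta_1$, $\Delta_2$ and $\Delta_{12}$ be the increases in $P$ when the first set, the second, or both are added to the core. Consider two alternative conditions.

(a) Two parallel planes enclose the core, and one set lies behind each plane with $R_i\le\beta$. The core is stable between metals placed at these planes.

(b) The sets have any shape, and $D\le K\le\kappa D$ for some $D>0$ that does not couple different molecules.

**Theorem 2.** *Under either condition,*

$$\frac{\Delta_1+\Delta_2}{1+\beta}\le\Delta_{12}\le\frac{\Delta_1+\Delta_2}{1-\beta}. \tag{11}$$

*For a one-layer core, with $P^{\rm S}$ averaged over the two faces, this reads*

$$\frac1\kappa\le\frac{P^{\rm B}-P^{\rm S}}{P^{\rm S}-P^{\rm F}}\le\kappa. \tag{12}$$

*Proof.* Eliminating the core leaves a $2\times2$ block matrix $\tilde K$ and a source $\tilde g$. Let $K_d$ be the block-diagonal part of $\tilde K$. Then $\Delta_{12}=\tilde g\cdot\tilde K^{-1}\tilde g$ and $\Delta_1+\Delta_2=\tilde g\cdot K_d^{-1}\tilde g$. It suffices to show

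$$(1-\beta)K_d\le\tilde K\le(1+\beta)K_d. \tag{13}$$

In case (a), $\tilde K_{ii}=K_i-T_i^*r_iT_i$ and $\tilde K_{12}=T_1^*tT_2$. Here $r_i$ is the reflection operator of the core and $t$ is the coupling through it. Stability between two metals gives

$$|\langle u,tv\rangle|^2\le\langle u,(1-r_1)u\rangle\,\langle v,(1-r_2)v\rangle .$$

The bound $R_i\le\beta$ is equivalent to $T_i^*T_i\le\beta K_i$. Since $r_i\ge0$, it implies $T_i^*(1-r_i)T_i\le\beta\tilde K_{ii}$. Therefore

$$|y_1\cdot\tilde K_{12}y_2|^2\le\beta^2\,(y_1\cdot\tilde K_{11}y_1)(y_2\cdot\tilde K_{22}y_2),$$

which gives Eq. (13).

Case (b) is Wielandt's inequality [12]. Minimizing over the core variables preserves $D\le\tilde K\le\kappa D$ on the remaining ones. Write $y\cdot\tilde Ky=d+c$, where $d=y\cdot K_dy$. Reversing the sign of $y_2$ reverses $c$ and leaves $y\cdot Dy$ unchanged. Hence $d\pm c\le\kappa(d\mp c)$, or $|c|\le\beta d$. ∎

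To see that the constants are optimal, place two sites at $\pm\mathbf b$ from a point ion. Give both a polarizability $\alpha$ along one axis, at angle $\vartheta$ to $\mathbf b$. Solving the $2\times2$ problem gives

$$\Delta_{12}=\frac{\Delta_1+\Delta_2}{1+\gamma},\qquad\gamma=\frac{\alpha(3\cos^2\vartheta-1)}{8b^3}.$$

Condition (b) holds with $\beta=|\gamma|$, and $\gamma$ takes either sign. Both ends of Eq. (11) are thus attained, even with inversion symmetry.

Condition (b) needs no layers and covers amorphous solids. It can be checked for every packing of isotropic polarizable points that are at least $2b$ apart and have $\alpha<b^3$. Following Onsager [13], spread each dipole $\mu$ uniformly over a ball of radius $b$. Then $(4\pi)^{-1}\!\int|\nabla\phi|^2$ lies between $0$ and $3\sum\mu^2/b^3$, and the self-terms contribute $\sum\mu^2/b^3$. This gives

$$\kappa=\frac{1+2\alpha/b^3}{1-\alpha/b^3}.$$

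### Flat layers

Fixing the potential $w$ on the midplane of a flat layer decouples the two half-spaces in Eq. (5). Thus $U=\max_w\{2\rho\cdot w-H[w]\}$, where the quadratic form $H$ is additive:

$$H^{\rm F}=Y,\quad H^{\rm S}=Y+X_-,\quad H^{\rm B}=Y+X_-+X_+,$$
$$H^{\rm ML}=Y+X_m,\quad H^{\rm M}=Y+X_m+X_+. \tag{14}$$

The forms $X_-,X_+,X_m\ge0$ are the increments due to the lower crystal, the upper crystal and the metal. Let $\eta\le1$ be the norm of

$$\delta=(H^{\rm B})^{-1/2}(X_--X_+)(H^{\rm B})^{-1/2}.$$

It vanishes when the midplane is a mirror plane of the crystal.

**Theorem 3.** *Let the ion's layer be flat.*

*(i) With $E^{\rm S}$ averaged over the two faces,*

$$\frac{1-\eta^2}{E^{\rm B}}+\frac1{E^{\rm F}}\le\frac2{E^{\rm S}}. \tag{15}$$

*For mirror stacking, the upper bound in Eq. (12) therefore improves to 1.*

*(ii) Let the lower crystal lie behind the metal plane and the upper crystal behind its mirror image, each obeying Eq. (4) there. For any stacking,*

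$$\frac1{E^{\rm B}}-\frac1{E^{\rm S}}\le\max(1,k)\Big(\frac1{E^{\rm ML}}-\frac1{E^{\rm S}}\Big),\qquad
\frac1{E^{\rm M}}-\frac1{E^{\rm S}}\le(1+k)\Big(\frac1{E^{\rm ML}}-\frac1{E^{\rm S}}\Big). \tag{16}$$

*In particular, $E^{\rm ML}\le E^{\rm B}\le E^{\rm S}$ when $\kappa\le3$.*

*Proof.* The Cauchy–Schwarz inequality gives

$$1/E=\min\{t^2/E_0+H[w]\;:\;t+\rho\cdot w=1\}, \tag{17}$$

with $t=0$ if $E_0=0$. Hence $1/E$ is a nondecreasing concave function of $H$.

(i) Let $E^{\rm T}$ be the mean gap of the two mirror twins, whose forms are $Y+2X_\mp$. The surface form $Y+X_\mp$ is the mean of $Y$ and $Y+2X_\mp$. Concavity, applied to the direct sum over both faces, gives $1/E^{\rm T}+1/E^{\rm F}\le2/E^{\rm S}$.

The twin forms equal $(H^{\rm B})^{1/2}(1\pm\delta)(H^{\rm B})^{1/2}$. The mean of their inverses is $(H^{\rm B})^{-1/2}(1-\delta^2)^{-1}(H^{\rm B})^{-1/2}$. Hence $(1-\eta^2)E^{\rm T}\le E^{\rm B}$, which proves Eq. (15). For $\eta=0$ it follows that $2E^{\rm S}\le E^{\rm B}+E^{\rm F}$, because a harmonic mean cannot exceed an arithmetic mean.

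(ii) Fix $w$, and let $u$ be the potential on the metal plane. With vacuum below, the lower half-space contributes

$$H_m[w]-2\langle s_w,u\rangle+\langle u,Qu\rangle,$$

where $s_w$ is linear in $w$ and the metal corresponds to $u=0$. Here $Q\ge1$, because $\langle u,u\rangle$ is the least value of $(4\pi)^{-1}\!\int|\nabla\phi|^2$ among potentials equal to $u$ on the plane.

The crystal adds $\langle u,\Gamma u\rangle$, since by itself it screens a charge on the plane by $1-R=(1+\Gamma)^{-1}$. Minimizing over $u$ and using $\Gamma\le kQ$ gives

$$(X_m-X_-)[w]=\langle s_w,(Q+\Gamma)^{-1}s_w\rangle\ge\frac{\langle s_w,Q^{-1}s_w\rangle}{1+k}=(1-\beta)X_m[w].$$

Thus $X_-\le\beta X_m$, an inequality that is trivial where $X_m[w]$ is infinite. Reflecting the upper crystal gives $X_+\le\beta X_m$, and so $X_+\le k(X_m-X_-)$.

Let $c(\lambda)$ be $1/E$ for the form $H^{\rm S}+\lambda(X_m-X_-)$. Then

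$$c(0)=1/E^{\rm S},\quad c(1)=1/E^{\rm ML},\quad 1/E^{\rm B}\le c(k),\quad 1/E^{\rm M}\le c(1+k).$$

Monotonicity gives $c(\lambda)\le c(1)$ for $\lambda\le1$. Concavity gives $c(\lambda)-c(0)\le\lambda[c(1)-c(0)]$ for $\lambda\ge1$. ∎

Equation (15) is an equality for a sheet of charge in a continuum with $E_0=0$. There it reduces to the classical rule that an interface screens with the mean dielectric constant. The theorem shows that microscopic structure with mirror stacking can shift this rule in one direction only.

Equation (16) bounds the two buried gaps by the two that surface spectroscopy measures. It also makes the cancellation noted in Ref. [1] precise: two half-crystals with $\beta\le1/2$ never screen a flat layer more than one metal does.

The threshold $\kappa=3$ is optimal under the stated hypotheses. Take an unpolarizable layer at distance $h$ from two continua, with charge concentrated near wave number $q$, and put $\xi=e^{-2qh}$. In units of the bare self-energy, the metal contributes $\xi$ and the two continua contribute $2\beta\xi/(1+\beta\xi)$. For $\beta>1/2$ the latter is larger at small $\xi$. A very broad added charge fixes the total at $e$ without changing the comparison.

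### Dependence on thickness

Within model (5), let the film consist of a fixed top part containing the ion, resting on $N-1$ identical, unshifted slabs. The lowest slab touches the metal. Each slab is symmetric about its midplane, and no polarizable unit straddles that plane or a face. The lateral structure is arbitrary.

For eclipsed flat layers of spacing $a$, this covers the metal distance $h=a/2$. It also covers $h=a$ when the response is confined to the molecular planes. Each slab then carries half the response of the two planes that bound it.

**Theorem 4.** *$P(N)$ is nonincreasing and convex for all $N\ge1$. Consequently*

$$0\le P(N)-P(N+1)\le[P(1)-P(\infty)]/N .$$

*Proof.* I use the even–odd bisection of network theory [14]. With face potentials $u$ and $v$, a slab contributes $Q_e[(u+v)/2]+Q_o[(u-v)/2]$. The odd problem grounds the midplane while the even one leaves it free, so $0\le Q_e\le Q_o$.

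Use $Q_o$ as the inner product $(\cdot,\cdot)$, and write $Q_e=\tau^2$ with $\tau=\tanh(\theta/2)$. The spectral theorem reduces the stack to independent scalar chains, with energy $\frac14[\tau^2(u+v)^2+(u-v)^2]$ per link.

In a grounded chain the potential at node $i$ is proportional to $\sinh i\theta$. A chain of $j$ links with end potential $u$ therefore contributes $\frac12\tau\coth(j\theta)u^2=u^2/Z_j$, where $Z_j=2\tau^{-1}\tanh j\theta$. The cases $\tau=0,1$ are understood as limits.

Let $H_t$ and $s$ be the form and source that the top part presents on its lower face. The variational formula for a parallel sum [15] gives the exact solution

$$P(1)-P(N)=\big(s,(H_t+Z_{N-1}^{-1})^{-1}s\big)
=\inf_\sigma\big\{(s-\sigma,H_t^{-1}(s-\sigma))+(\sigma,Z_{N-1}\sigma)\big\}. \tag{18}$$

The last expression also holds for $N=1$, where $Z_0=0$. For each $\sigma$, the quantity in braces is nondecreasing and concave in $N$, because $\tanh j\theta$ is. The infimum inherits both properties. ∎

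### Comparison with published values

Table I lists three published calculations. All satisfy Eq. (12) for any $\kappa\ge1.9$. All three ratios are also below 1, as Theorem 3 requires of flat layers with mirror stacking.

**Table I.** Published polarization increments, in eV.

| System | $P^{\rm S}-P^{\rm F}$ | $P^{\rm B}-P^{\rm S}$ | Ratio |
|---|---|---|---|
| PTCDA [1] | 0.77 | 0.41 | 0.53 |
| C$_{60}$ [5] | 0.54 | 0.30 | 0.56 |
| Defect in h-BN [4] | 0.90 | 0.59 | 0.66 |

For PTCDA, $\epsilon_\parallel\approx4$ and $\epsilon_z\approx2$ [10]. Suppose that the macroscopic value $\kappa\approx2.8$ applies midway between layers, that the layers are flat, and that $\eta^2$ is negligible. The measured $E^{\rm S}=3.8$ eV and the first entry of Table I give $E^{\rm F}=4.57$ eV. Equations (12) and (15) then yield

$$3.25\le E^{\rm B}\le3.53\ {\rm eV},\qquad 1.68\le P^{\rm B}\le1.96\ {\rm eV}.$$

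No bulk ion calculation enters this interval, and the directly computed 1.82 eV lies inside it.

With the same $\kappa$, Eq. (10) requires $P^{\rm ML}-P^{\rm S}\ge0.85$ eV for $h=a/2$. The observed 0.5 eV thus requires a more distant metal plane, consistent with the choice $h=a$ in Ref. [1].

These PTCDA figures are conditional. I have not evaluated $\|R\|$ or $\eta$ for the real crystal, and the flat model idealizes its atomic parametrization. The theorems themselves assume zero overlap, stable linear response, an ideal metal, and a layer structure that does not change with the substrate. Theorem 1 needs a plane that cuts no molecule, and Theorem 3 does not cover upright molecules. Theorem 2 under condition (b) has neither restriction.

## References

1. E. V. Tsiper, Z. G. Soos, W. Gao and A. Kahn, Chem. Phys. Lett. **360**, 47 (2002).
2. E. V. Tsiper and Z. G. Soos, arXiv:cond-mat/0303556.
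3. B. J. Topham, M. Kumar and Z. G. Soos, arXiv:1005.1554.
4. D. Amblard, G. D'Avino, I. Duchemin and X. Blase, arXiv:2204.11671.
5. D. Amblard, X. Blase and I. Duchemin, arXiv:2308.11252.
6. C. Freysoldt, P. Eggert, P. Rinke, A. Schindlmayr and M. Scheffler, arXiv:0801.1714.
7. Y. Cho and T. C. Berkelbach, arXiv:1709.01094.
8. I. G. Hill, A. J. Mäkinen and Z. H. Kafafi, Appl. Phys. Lett. **77**, 1825 (2000).
9. G. W. Milton, *The Theory of Composites* (Cambridge, 2002).
10. E. V. Tsiper and Z. G. Soos, arXiv:cond-mat/0106059.
11. O. Kenneth and I. Klich, Phys. Rev. Lett. **97**, 160401 (2006).
12. R. A. Horn and C. R. Johnson, *Matrix Analysis* (Cambridge, 1985), Sec. 7.4.
13. L. Onsager, J. Phys. Chem. **43**, 189 (1939).
14. A. C. Bartlett, Philos. Mag. **4**, 902 (1927).
15. W. N. Anderson and R. J. Duffin, J. Math. Anal. Appl. **26**, 576 (1969).
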